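\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Hess}{Hess}

\title{Superpolynomially many equilibria in Thomson's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of non-congruent equilibria of $N$ equal
charges on the sphere grows faster than every power of $N$. Numerical
experiments suggest exponential growth, but, as Cl\'ement and
Steinerberger ({\em Many critical points for discrete Riesz energy on
$\mathbb{T}^2$}, 2025) pointed out, even a lower bound of $N^{10}$ was
not known.

For every fixed $s>0$ and all large $N$, we show that the Riesz
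$s$-energy of $N$ points on the sphere has at least $N^{c\log N}$
critical configurations. When $N$ has a divisor of suitable size, we
obtain a stretched exponential bound, which reaches
$\exp(c\sqrt N/\log N)$ for the Coulomb energy and $\exp(c\sqrt N)$ for
the logarithmic energy. The first bound also holds for the planar
central configurations of $N$ equal Newtonian masses.
\end{abstract}

\section{Introduction}

\paragraph*{Background and problem statement.}
Describing the equilibria of equal charges on a sphere is a classical
question, named after Thomson~\cite{Thomson}. It is also a standard test
case in global optimization, and its logarithmic version underlies
Smale's seventh problem~\cite{Smale}.

For pairwise distinct points $X=(x_1,\dots,x_N)$ on the unit sphere
$\Sp\subset\R^3$, we consider the energy
\[
E_s(X)=\sum_{a<b}g_s(|x_a-x_b|),\qquad
g_s(d)=\frac{1}{s\,d^{s}}\quad(s>0),\qquad g_0(d)=-\log d .
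\]
Thomson's problem is the case $s=1$. An {\em equilibrium} is a critical
point of $E_s$. We let $\cN_s(N)$ be the number of equilibria, possibly
infinite, up to orthogonal transformations and relabeling of the points.

The experiments of Erber and Hockney~\cite{EH}, and later ones such
as~\cite{Amore}, indicate that $\cN_1(N)$ grows exponentially;
Stillinger~\cite{Stillinger} gave a physical argument for such growth in
general particle systems. Rigorous results are much weaker. Symmetry
arguments give an equilibrium of each symmetry type (see~\cite{LMR} for
point vortices and~\cite{Montaldi} for central configurations), but
there are only polynomially many types. Cl\'ement and
Steinerberger~\cite{CS} raised the problem of proving lower bounds on
$\cN_s(N)$, and noted that no argument was known to give as many as
$N^{10}$ equilibria. On the flat torus, they obtained $\exp(c\sqrt N)$
critical points for infinitely many $N$, provided that the exponent
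grows with the number of points, namely $s>5\log N$.

In this paper, we prove superpolynomial lower bounds on the sphere
itself, for every fixed exponent.

\paragraph*{Rings.}
Our equilibria are built from regular polygons. Write
\[
x(\theta,\varphi)=(\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\
\cos\theta).
\]
The {\em ring} of size $n$, colatitude $\theta\in(0,\pi)$ and phase
$\varphi$ consists of the points $x(\theta,\varphi+2\pi a/n)$, for $a$
in $\mathbb{Z}/n\mathbb{Z}$. Nested and twisted polygons have often been
used to construct central configurations; see for
instance~\cite{BC,CDL}.

\paragraph*{Main results.}
Our first theorem holds for all large numbers of points.

\begin{theorem}\label{theo:main}
For every $s>0$, there exist $c>0$ and $N_0$ such that
\[
\cN_s(N)\ge N^{c\log N}\qquad\text{for all }N\ge N_0 .
\]
\end{theorem}

The second one gives a much larger bound when $N$ factors suitably. To
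state it, put $\tau_s(n)=n$ for $0<s<1$, $\tau_1(n)=n\log n$, and
$\tau_s(n)=n^s$ for $s>1$.

\begin{theorem}\label{theo:words}
For every $s>0$, there exists $c_1>0$ such that
\[
\cN_s(kK)\ge 2^{K-2}
\]
for all integers $k,K\ge2$ with $\tau_s(K)\le c_1k/\log k$. For $s=0$,
the same bound holds whenever $2\le K\le k/2$.
\end{theorem}

For instance, take $K=\lfloor c'\sqrt N/\log N\rfloor$ with $c'$ small,
and consider the multiples of $K$. We see that for $N$ large, the
interval $[N,N+\sqrt N]$ contains a number of charges for which
Thomson's problem has at least $\exp(c\sqrt N/\log N)$ equilibria.

The proof of Theorem~\ref{theo:main} also applies in celestial
mechanics.

\begin{theorem}\label{theo:cc}
There exists $c>0$ such that for all large $N$, the planar Newtonian
problem of $N$ equal masses has at least $N^{c\log N}$ central
configurations, up to similarity and relabeling.
\end{theorem}

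For Theorem~\ref{theo:words}, we stack $K$ rings of size $k$, each with
phase $0$ or $\pi/k$, and show that every sequence of phases occurs in
an equilibrium. The idea of recording information in the interleaving of
points on two mirror lines is taken from~\cite{CS}. There, it is the
large exponent that preserves the interleaving. For a fixed exponent, we
use instead an estimate on the forces at a smallest gap, a familiar
device for one-dimensional chains.

This construction requires $k$ to divide $N$. For
Theorem~\ref{theo:main}, we put most points on a ring near the equator,
and the others on about $\log N$ rings around the north pole, with
geometrically decreasing sizes. The sizes need not have a common factor,
so these rings do not form an exact equilibrium. However, we can choose
their colatitudes so that the gradient is smaller than every power of
$1/N$, while the Hessian has a bounded inverse on a suitable subspace.
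Newton's method then gives an equilibrium for each choice of sizes.
Adding successively lighter rings is in the spirit of Xia's work on
small masses~\cite{Xia}, and the Fourier analysis of a single ring goes
back to Maxwell~\cite{Maxwell} and Thomson~\cite{Thomson}. The estimates
have to be uniform in both the number of rings and their sizes.

\paragraph*{Further work.}
We do not prove the conjectured exponential growth. Our bounds count all
critical points, and give no information on the number of local minima.
Theorem~\ref{theo:main} also leaves out $s=0$, where one Fourier mode of
a large ring degenerates.

\paragraph*{Outline.}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:potential},
we compare the potential of a ring with that of a uniformly charged
circle; this is enough to prove Theorem~\ref{theo:words} in
Section~\ref{sec:words}. Section~\ref{sec:hessian} studies the Hessian
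of one ring. The main construction is described in
Section~\ref{sec:overview}, together with three properties that it must
satisfy. We establish them in Sections~\ref{sec:H12} and~\ref{sec:H3},
and deduce Theorems~\ref{theo:main} and~\ref{theo:cc} in
Section~\ref{sec:analysis}.

\section{Preliminaries}\label{sec:prelim}

Except where $s=0$ is explicitly allowed, we fix $s>0$. The letters
$c,C$ denote positive constants that depend only on $s$ and may change
from line to line. The same holds for the constants implied by $O(\cdot)$
and $\asymp$.

\paragraph*{Mercator coordinates.}
The {\em height} $t\in\R$ of $x(\theta,\varphi)$ is defined by
$\cos\theta=\tanh t$, so that $\sin\theta=1/\cosh t$. For points $x,x'$
with coordinates $(t,\varphi)$ and $(t',\varphi')$, we have
\begin{equation}\label{eq:dist}
|x-x'|^2=\frac{2\cosh(t-t')-2\cos(\varphi-\varphi')}{\cosh t\,\cosh t'} .
\end{equation}
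We put $w(t)=(\cosh t)^{s/2}$. Then $w'=\frac s2w\tanh t$ and
$|w''|\le Cw$; in particular,
\begin{equation}\label{eq:w}
w(t')\le w(t)\,e^{s|t-t'|/2}.
\end{equation}

\paragraph*{Displacements and Hessians.}
A {\em displacement} of $X$ is a family $\xi=(\xi_a)$, with $\xi_a$
tangent to $\Sp$ at $x_a$; its norm is given by
$\|\xi\|^2=\sum_a|\xi_a|^2$. Near $X$, we use the chart
\begin{equation}\label{eq:chart}
\xi\longmapsto\big(\sqrt{1-|\xi_a|^2}\,x_a+\xi_a\big)_a .
\end{equation}
Second derivatives at $\xi=0$ give the Riemannian Hessian. By Taylor
expansion, a pair of points at distance $d=|x_a-x_b|$ contributes the
quadratic form
\begin{equation}\label{eq:pair}
d^{-s-2}\left((s+2)\frac{\big((x_a-x_b)\cdot(\xi_a-\xi_b)\big)^2}{d^2}
-|\xi_a-\xi_b|^2\right)+\frac{d^{-s}}{2}\big(|\xi_a|^2+|\xi_b|^2\big).
\end{equation}
Setting $\xi_b=0$ and taking the trace, we find that the Laplacian of
$g_s(|x_a-x_b|)$ with respect to $x_a$ is
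\begin{equation}\label{eq:laplace}
d^{-s-2}\big(s(1-d^2/4)+d^2/2\big)\asymp d^{-s-2}.
\end{equation}
For $r\le3$, the derivatives of order $r$ of the pair energy are
$O(d^{-s-r})$.

\paragraph*{The energy of a ring.}
A ring of size $n\ge2$ has energy $n\Lambda(n)(\sin\theta)^{-s}/s$,
where
\[
\Lambda(n)=\frac12\sum_{a=1}^{n-1}\Big(2\sin\frac{\pi a}{n}\Big)^{-s}
\asymp n^s\sum_{a=1}^{n}a^{-s}\asymp\tau_s(n).
\]
It follows that
\begin{equation}\label{eq:Lambda}
cn\le\Lambda(n)\le Cn^{s+1},\qquad
\frac{\Lambda(n')}{\Lambda(n)}\le C\,\frac{n'}{n}\quad(2\le n'\le n).
\end{equation}

\paragraph*{Existence of zeros.}
The Poincar\'e--Miranda theorem~\cite{Miranda} states that a continuous
map from a box in $\R^m$ to $\R^m$ has a zero if, for each $j$, its
$j$-th component has opposite signs on the two faces where the $j$-th
coordinate is extremal. We will also use the following standard form of
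Newton's method.

\begin{lemma}\label{lem:newton}
Let $\Phi$ be a $C^1$ map from the closed ball of radius $r$ around $0$
in a Euclidean space to this space. Suppose that $D\Phi$ is
$T$-Lipschitz, that $\|D\Phi(0)^{-1}\|\le B$, and that
$r':=2B\|\Phi(0)\|$ is at most $\min(r,1/(2BT))$. Then $\Phi$ has a zero
of norm at most $r'$.
\end{lemma}
\begin{proof}
On the ball of radius $r'$, the map
$\xi\mapsto\xi-D\Phi(0)^{-1}\Phi(\xi)$ is $\frac12$-Lipschitz, and it
moves $0$ by at most $r'/2$. It is thus a contraction of this ball.
\end{proof}

\section{Describing the potential of a ring}\label{sec:potential}

Consider a ring of size $n$, height $t'$ and phase $\varphi'$, with
points $x_b$. Its {\em potential} is $P(x)=\sum_bg_s(|x-x_b|)$. Its
{\em averaged potential} $\bar P$ is the mean of $P$ over all phases
$\varphi'$; it depends only on the height $t$ of $x$.

Write $(1-z)^{-s/2}=\sum_{p\ge0}A_pz^p$, so that
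$A_p\asymp(p+1)^{s/2-1}$, and define
\[
\Gamma(u)=\sum_{p\ge0}A_p^2\,e^{-(2p+s/2)u}\qquad(u>0).
\]

\begin{prop}\label{prop:potential}
For $t\ne t'$, we have $\bar P(t)=\frac ns\,w(t)w(t')\,\Gamma(|t-t'|)$.
If $0<\ell\le1$ and $|t-t'|\ge\ell$, then
\[
|\partial_t(P-\bar P)|+|\partial_\varphi(P-\bar P)|
\le Cn\,w(t)^2\,\ell^{-s-3}e^{-n\ell/2}.
\]
\end{prop}
\begin{proof}
Put $u=|t-t'|$. Since $2\cosh u-2\cos\psi=e^u|1-e^{-u+i\psi}|^2$,
Eq.~\eqref{eq:dist} gives
\[
P=\frac ns\,w(t)w(t')\sum_{p\equiv q\bmod n}
A_pA_q\,e^{-(p+q+s/2)u}\,e^{i(p-q)(\varphi-\varphi')}.
\]
Averaging keeps exactly the terms with $p=q$. All other terms have
$r:=p+q\ge n$. For a given $r$, there are at most $r+1$ of them, with
$A_pA_q\le C(r+1)^s$, and differentiation brings a factor of at most
$C(r+1)$. By~\eqref{eq:w}, the quantity to be bounded is at most
\[
Cn\,w(t)^2\sum_{r\ge n}(r+1)^{s+2}e^{-r\ell}
\le Cn\,w(t)^2e^{-n\ell/2}\sum_{r\ge0}(r+1)^{s+2}e^{-r\ell/2},
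\]
and the last sum is $O(\ell^{-s-3})$.
\end{proof}

In the next section, we will need the function
\[
f(u)=-e^{su/2}\Gamma'(u)=\sum_{p\ge0}A_p^2\,(2p+s/2)\,e^{-2pu}.
\]
Both $f$ and $-f'$ are positive and decreasing. The coefficients of $f$
are $\asymp(p+1)^{s-1}$, so $f(u)\asymp u^{-s}$ for $0<u\le1$. Comparing
coefficients, we also get
\begin{equation}\label{eq:Gamma}
e^{su/2}\Gamma(u)\le\frac2sf(u),\qquad
e^{su/2}\Gamma''(u)=-f'(u)+\frac s2f(u).
\end{equation}

\section{Interleaved rings}\label{sec:words}

In this section, we prove Theorem~\ref{theo:words}. We allow $s=0$, and
we let $k,K$ be as in that theorem.

\subsection{Definitions and statement of the result}

Fix $\chi=(\chi_1,\dots,\chi_K)$ in $\{0,1\}^K$. For $t_1<\dots<t_K$,
consider the $K$ rings of size $k$ with heights $t_j$ and phases
$\pi\chi_j/k$. Let $k\,\cE(t_1,\dots,t_K)$ be the energy of their union.

Each point of this configuration lies on a vertical plane of symmetry,
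so the force on it is along the meridian. The rotation by $2\pi/k$
permutes each ring transitively. Hence, critical points of $\cE$ are
equilibria; this is an instance of symmetric criticality~\cite{Palais}.

Put $\ell=(2s+10)(\log k)/k$ if $s>0$, and $\ell=3/k$ if $s=0$. Let
$\Omega\subset\R^K$ be defined by the inequalities $t_{j+1}-t_j\ge\ell$,
for $1\le j<K$.

\begin{prop}\label{prop:gap}
Suppose that the constant $c_1$ is small enough. At any point of
$\Omega$ where $t_{j+1}-t_j=\ell$, we have
$\partial_{j+1}\cE-\partial_j\cE<0$.
\end{prop}

\subsection{Proof of the proposition}

\paragraph*{The case $s>0$.}
Our assumption reads $\ell\,\tau_s(K)\le(2s+10)c_1$. For $c_1$ small, it
implies that $K\ell\le1$ and $K\le k$, and that $k$ is as large as we
wish.

Let $P_i$ be the potential of the $i$-th ring, and put
$W=\Lambda(k)w^2/s$. Then
\[
\partial_j\cE=W'(t_j)+\sum_{i\ne j}\partial_tP_i(t_j,\pi\chi_j/k).
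\]
Let $w_*=\max(w(t_j),w(t_{j+1}))$, which is the maximum of $w$ on
$[t_j,t_{j+1}]$, and let $Z=kw_*^2/s$. We split
$\partial_{j+1}\cE-\partial_j\cE$ into four parts.

First, we replace every $P_i$ by $\bar P_i$. Since
$\ell^{-s-3}e^{-k\ell/2}\le k^{-2}$, Proposition~\ref{prop:potential}
shows that the total error is at most $CZ/k$.

Second, we have $W'(t_{j+1})-W'(t_j)\le CZ\ell\Lambda(k)/k$.

Third, the interaction between rings $j$ and $j+1$ contributes
\[
\frac ks\,w(t_j)w(t_{j+1})
\Big(2\Gamma'(\ell)+\frac s2(\tanh t_{j+1}-\tanh t_j)\Gamma(\ell)\Big).
\]
By~\eqref{eq:w} and~\eqref{eq:Gamma}, this is at most
$Ze^{-s\ell}(-2+\ell)f(\ell)\le Z(-2+C\ell)f(\ell)$.

Finally, each ring $i\notin\{j,j+1\}$ contributes the integral of
$\bar P_i''$ over $[t_j,t_{j+1}]$. For $t$ in this interval, put
$u=|t-t_i|$. One of $t_j,t_{j+1}$ lies between $t$ and $t_i$, so
Eq.~\eqref{eq:w} gives $w(t)w(t_i)\le w_*^2e^{su/2}$. Together
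with~\eqref{eq:Gamma}, this yields
\[
\bar P_i''(t)\le Z\omega(u),\qquad\text{with}\quad\omega=-f'+Cf.
\]
The function $\omega$ is positive and decreasing. The $r$-th ring on
either side of the interval is at distance at least $r\ell$ from it, so
it contributes at most $Z\int_{r\ell}^{(r+1)\ell}\omega$. Each side
therefore contributes at most
\[
Z\int_\ell^{K\ell}\omega
=Z\Big(f(\ell)-f(K\ell)+C\int_\ell^{K\ell}f\Big).
\]

When we add the four parts, the terms $\pm2f(\ell)$ cancel, leaving
\[
\frac{\partial_{j+1}\cE-\partial_j\cE}{Z}\le-2f(K\ell)
+C\Big(\ell\sum_{r=1}^Kf(r\ell)+\frac{\ell\Lambda(k)}{k}+\frac1k\Big).
\]
Multiply by $(K\ell)^s\le1$ and use $f(u)\asymp u^{-s}$. The right-hand
side becomes at most
\[
-c+C\Big(\ell\,\tau_s(K)+\ell K^s\cdot\frac{\ell^s\Lambda(k)}{k}
+\frac1k\Big).
\]
Here, $K^s\le C\tau_s(K)$ and $\ell^s\Lambda(k)/k\le C$. This expression
is thus negative for $c_1$ small enough.

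\paragraph*{The case $s=0$.}
We use Eq.~\eqref{eq:dist} and the identity
\[
\prod_{a=0}^{k-1}\big(2\cosh u-2\cos(\psi+2\pi a/k)\big)
=2\cosh ku-2\cos k\psi .
\]
They give
\[
\frac2k\,\partial_j\cE=\Big(K-\frac1k\Big)\tanh t_j
-\sum_{i\ne j}\phi_{ij}\Big(\frac{k(t_j-t_i)}2\Big),
\]
where $\phi_{ij}=\coth$ if $\chi_i=\chi_j$, and $\phi_{ij}=\tanh$
otherwise. In both cases, $\phi_{ij}(x)$ differs from the sign of $x$ by
at most $2/(e^{2|x|}-1)$. On $\Omega$, the sum thus differs from
$2j-K-1$ by at most $\sum_{r\ge1}4/(e^{3r}-1)<1/4$. As a result,
\[
\frac2k\,(\partial_{j+1}\cE-\partial_j\cE)<K\ell-2+\frac12\le0 .
\]
The proposition is proved.

\subsection{Counting the equilibria}

The function $\cE$ has a minimum on $\Omega$, because pair energies are
bounded below and the energy of a ring tends to infinity near the poles.
The constraints being linear, at a minimizer we can write
$\partial_j\cE=\mu_{j-1}-\mu_j$. Here $\mu_0=\mu_K=0$, and for
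$1\le j<K$ the Lagrange multiplier $\mu_j$ is non-negative and vanishes
unless $t_{j+1}-t_j=\ell$.

If the largest multiplier $\mu_j$ were positive, we would have
$t_{j+1}-t_j=\ell$ and
\[
\partial_{j+1}\cE-\partial_j\cE=2\mu_j-\mu_{j-1}-\mu_{j+1}\ge0,
\]
contradicting Proposition~\ref{prop:gap}. Thus all multipliers vanish,
and we obtain an equilibrium for each $\chi$.

This settles the case $K=2$, so we may assume that $K\ge3$, and hence
that $k\ge6$. A finite group of rotations has at most one axis of order
at least $6$. Any congruence between two of our equilibria therefore
preserves the vertical axis. It keeps or reverses the order of the
rings, and it preserves the property that two consecutive rings are
aligned. So the congruence class determines the sequence
$(|\chi_{j+1}-\chi_j|)_{1\le j<K}$ up to reversal. There are $2^{K-1}$
such sequences, and Theorem~\ref{theo:words} follows.

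\section{The Hessian of a ring}\label{sec:hessian}

\subsection{Definitions and statement of the result}

Consider a ring of size $n$, colatitude $\theta$ and phase $0$. Put
$\varphi_a=2\pi a/n$, $\rho=\sin\theta$ and $\gamma=\cos\theta$. We
write displacements as $\xi_a=u_ae_\theta+v_ae_\varphi$, where
$e_\theta,e_\varphi$ are the unit coordinate vectors at $x_a$.

A displacement is {\em symmetric} if $u_{-a}=u_a$ and $v_{-a}=-v_a$ for
all $a$; equivalently, it respects the reflection
$\varphi\mapsto-\varphi$. Let $\cV_n$ be the space of symmetric
displacements. The {\em tilt} is the element of $\cV_n$ given by
$u_a=\cos\varphi_a$ and $v_a=0$, and $\cV_n'$ is its orthogonal
complement in $\cV_n$.

On $\cV_n$, we write the Hessian of the energy of the ring as
$\Lambda(n)\rho^{-s-2}M_{n,\gamma}$. Restrictions are always understood
as restrictions of quadratic forms.

\begin{prop}\label{prop:ring}
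There exist $c_0,\epsilon_0>0$ and $n_*$, depending only on $s$, such
that for $n\ge n_*$ the following forms have no eigenvalue in
$[-c_0,c_0]$:
\begin{itemize}
\item[(a)] the restriction of $M_{n,\gamma}$ to $\cV'_n$, if
$|\gamma|\le\epsilon_0$;
\item[(b)] the form $M_{n,\gamma}+I$ on $\cV_n$, if
$\gamma\ge1-\epsilon_0$.
\end{itemize}
\end{prop}

In our application, the identity in (b) will come from the field of the
surrounding rings.

\subsection{Proof of the proposition}

Let $\langle\cdot\rangle$ denote the average over the angles
$\alpha=\pi a/n$, for $1\le a<n$, with weights proportional to
$(\sin\alpha)^{-s}$. For $0\le m\le n/2$, put
\[
\lambda_m=\Big\langle\frac{\sin^2m\alpha}{\sin^2\alpha}\Big\rangle,\qquad
\sigma_m=\langle\sin^2m\alpha\rangle,\qquad
\eta_m=\langle\cot\alpha\,\sin m\alpha\,\cos m\alpha\rangle .
\]
Note that $0\le\sigma_m\le\min(1,\lambda_m)$.

\begin{lemma}\label{lem:blocks}
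The form $M_{n,\gamma}$ is block diagonal with respect to the modes
$u_a=U\cos m\varphi_a$, $v_a=V\sin m\varphi_a$, for $0\le m\le n/2$. Its
blocks are
\[
\begin{bmatrix}
1-\lambda_m+s\gamma^2(1-\sigma_m)&s\gamma\eta_m\\
s\gamma\eta_m&(s+1)\lambda_m-s\sigma_m-\gamma^2
\end{bmatrix},
\]
where only the upper left entry is present for $m=0$ and $m=n/2$.
\end{lemma}
\begin{proof}
For a pair $a,b$, put $\alpha=(\varphi_a-\varphi_b)/2$, so that
$d=2\rho|\sin\alpha|$. Up to sign, the components of $\xi_a-\xi_b$ along
the chord, horizontally across it, and vertically are
\[
\gamma\sin\alpha\,(u_a+u_b)+\cos\alpha\,(v_a-v_b),\quad
\gamma\cos\alpha\,(u_a-u_b)-\sin\alpha\,(v_a+v_b),\quad
\rho(u_a-u_b).
\]
The Hessian commutes with the cyclic shift, so it preserves each complex
Fourier mode. Substitute $u_a=Ue^{im\varphi_a}$ and
$v_a=-iVe^{im\varphi_a}$ in the Hermitian extension of~\eqref{eq:pair},
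and sum over all pairs. The result is $n\Lambda(n)\rho^{-s-2}$ times the
average of
\begin{multline*}
(s+1)\,|\gamma U\cos m\alpha+V\cot\alpha\sin m\alpha|^2
-|\gamma U\cot\alpha\sin m\alpha+V\cos m\alpha|^2\\
-\rho^2|U|^2\,\frac{\sin^2m\alpha}{\sin^2\alpha}+\rho^2(|U|^2+|V|^2).
\end{multline*}
We have $\langle\cos^2m\alpha\rangle=1-\sigma_m$,
$\langle\cot^2\alpha\sin^2m\alpha\rangle=\lambda_m-\sigma_m$ and
$\rho^2+\gamma^2=1$, so expanding gives the stated matrix. This matrix
is real, and we conclude by taking real parts of the modes.
\end{proof}

\begin{lemma}\label{lem:limits}
For $2\le m\le n/2$, we have $\lambda_m\ge m/5$. For fixed $m\ge2$, the
triple $(\lambda_m,\sigma_m,\eta_m)$ converges as $n\to\infty$. If
$s\ge1$, its limit is $(m^2,0,m)$; if $s<1$, the limit of $\lambda_m$ is
greater than $s+2$.
\end{lemma}
\begin{proof}
There are $2\lfloor n/(2m)\rfloor\ge n/(2m)$ angles within $\pi/(2m)$ of
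$0$ or $\pi$. They carry the largest weights, so their total mass is at
least $1/(2m)$. At these angles,
$|\sin m\alpha/\sin\alpha|\ge2m/\pi$. Hence
$\lambda_m\ge2m/\pi^2\ge m/5$.

The three functions we average are continuous on $\R/\pi\mathbb{Z}$. If
$s\ge1$, our probability measures converge weakly to the Dirac mass at
$0$, which gives the claim.

If $s<1$, they converge to the measure with density proportional to
$(\sin\alpha)^{-s}$. Let $\nu_l$ be the mean of $\cos2l\alpha$ for this
measure. Integrating the derivative of
$(\sin\alpha)^{1-s}\cos((2l+1)\alpha)$ over $[0,\pi]$ gives
\[
(2l+2-s)\,\nu_{l+1}=(2l+s)\,\nu_l .
\]
Thus all $\nu_l$ are positive, and $\nu_1=s/(2-s)>s/2$. By the expansion
of the Fej\'er kernel, the limit of $\lambda_m$ is
$m+2\sum_{l=1}^{m-1}(m-l)\nu_l\ge2+2\nu_1>s+2$.
\end{proof}

We can now prove the proposition. If $m\ge5(s+3)$, then
$\lambda_m\ge s+3$. In both cases (a) and (b), the upper left entry of
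the block is then at most $-1$, and the lower right entry, if present,
is at least $1$. Such a symmetric matrix has no eigenvalue in $(-1,1)$.

Only a bounded number of modes remain. By continuity, it is enough to
check that their blocks are invertible in the limit $n\to\infty$, with
$\gamma=0$ in case (a) and $\gamma=1$ in case (b).

In case (a), the block for $m=0$ is $1$. For $m=1$, removing the tilt
leaves the single entry $s+1-s\sigma_1\ge1$. For $m\ge2$, the block is
diagonal, with entries $1-\lambda_m<0$ and
$(s+1)\lambda_m-s\sigma_m>0$.

In case (b), the block for $m=0$ is $s+2$. For $m=1$, we have
$\lambda_1=1$ and $\eta_1=1-\sigma_1$, so the eigenvalues are $1$ and
$1+2s(1-\sigma_1)$. For $m\ge2$ and $s<1$, the diagonal entries have
opposite signs, by Lemma~\ref{lem:limits}. For $m\ge2$ and $s\ge1$, the
determinant is
\[
(s+2-m^2)(s+1)m^2-s^2m^2=m^2\big(3s+2-(s+1)m^2\big)<0 .
\]
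This proves Proposition~\ref{prop:ring}.

\section{Overview of the main construction}\label{sec:overview}

Let $\delta>0$ be a small constant, to be chosen later, and let $N$ be
large. Put
\[
L=N^{1/(s+2)},\qquad
K=\Big\lfloor\frac{\log L}{2\log(1/\delta)}\Big\rfloor .
\]
We call a vector of integers $\bm n=(n_0,\dots,n_K)$ {\em admissible} if
its entries sum to $N$ and $\delta^jL\le n_j\le2\delta^jL$ for
$1\le j\le K$. In this case,
\begin{equation}\label{eq:sizes}
N-L\le n_0\le N,\qquad n_j\ge\sqrt L,\qquad
n_j/n_i\le2\delta^{j-i}\quad(i<j).
\end{equation}
There are at least $\lfloor\sqrt L\rfloor^K$ admissible vectors.

Given $\bm n$ and colatitudes $\theta_0,\dots,\theta_K$, let $X$ be the
union of the rings of size $n_j$, colatitude $\theta_j$ and phase $0$.
We write $P_j$ and $\bar P_j$ for their potentials and averaged
potentials, and we put
\[
S_j=\frac{\Lambda(n_j)}{(\sin\theta_j)^{s+2}},\qquad
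F_j=S_j\sin\theta_j\cos\theta_j
-\sum_{i\ne j}\partial_\theta\bar P_i(\theta_j).
\]
Thus $F_j$ is the force on a point of ring $j$ once the other rings have
been averaged. We will look for an equilibrium by moving $X$ in the
space
\[
\cV=\cV'_{n_0}\oplus\cV_{n_1}\oplus\dots\oplus\cV_{n_K}.
\]
For this to succeed, we need the following properties.
\begin{description}
\item[$\bm H(1):$] $|\cos\theta_0|\le1/4$,
$\sin\theta_j\le\frac13\sin\theta_{j-1}$ for $1\le j\le K$, and
$\sin\theta_K\ge N^{-C}$;
\item[$\bm H(2):$] $F_0=\dots=F_K=0$;
\item[$\bm H(3):$] the restriction to $\cV$ of the Hessian of $E_s$ at
$X$ has an inverse of norm at most $C$.
\end{description}

\begin{prop}\label{prop:H}
There exist $\delta>0$ and $N_0$, depending only on $s$, such that for
$N\ge N_0$ and any admissible $\bm n$, some choice of colatitudes
satisfies $\bm H(1)$, $\bm H(2)$ and $\bm H(3)$.
\end{prop}

The proof occupies the next two sections. It uses one more small
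parameter $\epsilon\le1/4$. We choose $\epsilon$ first, then $\delta$,
then $N_0$; the constants $c,C$ in these two sections depend on none of
them. We put $\beta=\delta^{1/(s+2)}$, so that
$\delta\le\sqrt\delta\le\beta$.

\section{Properties $\bm H(1)$ and $\bm H(2)$}\label{sec:H12}

At the north pole, rotational symmetry shows that $P_i$ and $\bar P_i$
have zero gradient and the same scalar Hessian, which we write $h_iI$.
By~\eqref{eq:laplace} and~\eqref{eq:Lambda},
\begin{equation}\label{eq:h}
h_i\asymp n_i\theta_i^{-s-2}\qquad\text{and}\qquad h_i\le CS_i .
\end{equation}
For $j\ge1$, put $\kappa_j=h_0+\dots+h_{j-1}$; this number depends only
on $\theta_0,\dots,\theta_{j-1}$. We parameterize the colatitudes by
\[
y_0=\cos\theta_0,\qquad y_j=S_j/\kappa_j\quad(1\le j\le K),
\]
where $\bm y$ ranges over the box
$Y=[-\epsilon,\epsilon]\times[1-\epsilon,1+\epsilon]^K$.

\begin{lemma}\label{lem:scales}
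Every $\bm y$ in $Y$ comes from unique colatitudes with
$\theta_1,\dots,\theta_K<\pi/2$, and these depend continuously on
$\bm y$. They satisfy $\bm H(1)$, as well as
$\theta_j\le C\beta\,\theta_{j-1}$ for $1\le j\le K$.
\end{lemma}
\begin{proof}
We set $\theta_0=\arccos y_0$ and solve the equations
\[
(\sin\theta_j)^{s+2}=\Lambda(n_j)/(y_j\kappa_j)
\]
in turn. For $j=1$, we have $\kappa_1\asymp N$, so the right-hand side
is at most $CL^{s+1}/N=C/L\le\delta$. For $j\ge2$, we have
$\kappa_j\ge\kappa_{j-1}$; by~\eqref{eq:Lambda} and~\eqref{eq:sizes},
the right-hand side is at most $C\delta(\sin\theta_{j-1})^{s+2}$. Each
equation thus has a unique solution, which is continuous in $\bm y$ and
satisfies $\sin\theta_j\le C\beta\sin\theta_{j-1}$.

It remains to bound $\sin\theta_K$ from below. By~\eqref{eq:h}, we have
$\kappa_{j+1}=\kappa_j+h_j\le C\kappa_j$ for $j\ge1$. Since
$K\le\log N$, we get $\kappa_K\le N^C$, and so
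$\sin\theta_K\ge N^{-C}$.
\end{proof}

\begin{lemma}\label{lem:field}
For $\bm y$ in $Y$, the following estimates hold at every point of ring
$j$. The first line concerns only $j\ge1$.
\begin{align*}
\sum_{i<j}\partial_\theta\bar P_i&=\kappa_j\theta_j\,(1+O(\beta)),&
\sum_{i<j}\Hess P_i&=\kappa_j\,(I+O(\beta)),\\
\sum_{i>j}\partial_\theta\bar P_i&=O(\delta S_j\theta_j),&
\sum_{i>j}\Hess P_i&=O(\delta S_j).
\end{align*}
\end{lemma}
\begin{proof}
Take $i<j$. On the cap $\theta\le\theta_i/2$, which contains ring $j$,
the third derivatives of $P_i$ and $\bar P_i$ are
$O(n_i\theta_i^{-s-3})=O(h_i/\theta_i)$. Since
$\theta_j/\theta_i=O(\beta)$, Taylor expansion along a meridian from the
north pole gives
\[
\partial_\theta\bar P_i=h_i\theta_j(1+O(\beta)),\qquad
\Hess P_i=h_i(I+O(\beta)).
\]
Summing over $i$ gives the first line.

The rings $i>j$ contain $O(\delta n_j)$ points in total, all at distance
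at least $c\theta_j$ from ring $j$. Their gradient and Hessian are thus
$O(\delta n_j\theta_j^{-s-1})$ and $O(\delta n_j\theta_j^{-s-2})$, and
the second line follows from~\eqref{eq:h}.
\end{proof}

As a consequence, we have on $Y$
\[
\frac{F_0}{S_0}=y_0\sqrt{1-y_0^2}+O(\beta),\qquad
\frac{F_j}{\kappa_j\theta_j}=y_j-1+O(\beta)\quad(1\le j\le K).
\]
If $\delta$ is small enough in terms of $\epsilon$, then $F_j$ is
negative on the face of $Y$ where $y_j$ is smallest, and positive on the
opposite face. By the Poincar\'e--Miranda theorem, $\bm H(2)$ holds at
some point of $Y$.

\section{Property $\bm H(3)$}\label{sec:H3}

We complete the proof of Proposition~\ref{prop:H} by showing that
$\bm H(3)$ holds at every point of $Y$.

Let $H$ be the restriction to $\cV$ of the Hessian at $X$, and write it
in blocks $H_{ij}$ indexed by the rings. We consider the rescaled form
$\widetilde H$, with blocks $\widetilde H_{ij}=H_{ij}/\sqrt{S_iS_j}$.

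The block $H_{jj}$ is the sum of the Hessian of ring $j$ alone and of
the Hessians of the potentials $P_i$, $i\ne j$, at its points. By
Lemma~\ref{lem:field}, we have in operator norm
\[
\widetilde H_{00}=M_{n_0,\cos\theta_0}\big|_{\cV'_{n_0}}+O(\beta),\qquad
\widetilde H_{jj}=M_{n_j,\cos\theta_j}+I+O(\epsilon+\beta)\quad(j\ge1).
\]

Now take $i<j$. Each mixed second derivative between a point of ring $i$
and a point of ring $j$ is $O(\theta_i^{-s-2})$, so
\[
\|H_{ij}\|\le C\sqrt{n_in_j}\,\theta_i^{-s-2}\le C\sqrt{n_j/n_i}\;h_i .
\]
We have both $h_i\le CS_i$ and $h_i\le\kappa_j\le2S_j$. Together
with~\eqref{eq:sizes}, this gives
$\|\widetilde H_{ij}\|\le C\delta^{(j-i)/2}$. The norm of a symmetric
block matrix is at most the largest sum of the norms of the blocks in a
row. Hence the off-diagonal part of $\widetilde H$ has norm
$O(\sqrt\delta)$, independently of $K$.

Altogether, $\widetilde H$ differs by $O(\epsilon+\beta)$ from a direct
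sum of the forms in Proposition~\ref{prop:ring}. That proposition
applies: we may take $\epsilon\le\epsilon_0$, we have
$\theta_j=O(\beta)$ for $j\ge1$, and all $n_j$ are at least $\sqrt L$.
For $\epsilon$ and $\delta$ small enough, we deduce that
$\|\widetilde H^{-1}\|\le2/c_0$. Since all $S_j$ are at least $1/2$, it
follows that $\|H^{-1}\|\le4/c_0$.

\section{Analysis of the main construction}\label{sec:analysis}

From now on, $\delta$ is fixed as in Proposition~\ref{prop:H}. Take an
admissible $\bm n$, and let $X$ be a configuration given by that
proposition. We call a quantity {\em negligible} if it is $O(N^{-A})$
for every $A$, with a constant that depends only on $s$ and $A$.

\subsection{Finding an exact equilibrium}

Let $\Phi:\cV\to\cV$, defined near $0$, be the gradient of the
restriction of $E_s$ to $\cV$ in the chart~\eqref{eq:chart}.

By $\bm H(2)$, the gradient of $E_s$ at a point of ring $j$ is the
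gradient of $\sum_{i\ne j}(P_i-\bar P_i)$. By $\bm H(1)$, the heights of
the rings satisfy $\cosh t_j\le N^C$, and any two of them differ by at
least $\log3>1$. We apply Proposition~\ref{prop:potential} with $\ell=1$
and obtain
\[
\|\Phi(0)\|\le N^Ce^{-\sqrt L/2},
\]
which is negligible.

Property $\bm H(1)$ also shows that all mutual distances in $X$ are at
least $N^{-C}$. Hence $D\Phi$ is $N^C$-Lipschitz on a ball of radius
$N^{-C}$. By $\bm H(3)$ and Lemma~\ref{lem:newton}, for $N$ large,
$\Phi$ has a zero $\xi$ of negligible norm. Let $X_{\bm n}$ be the
corresponding configuration.

\begin{lemma}
The configuration $X_{\bm n}$ is an equilibrium.
\end{lemma}
\begin{proof}
The reflection $\varphi\mapsto-\varphi$, followed by relabeling, acts on
our chart as a linear isometry that preserves $E_s$ and fixes $\xi$. The
full gradient of $E_s$ at $\xi$ is therefore a symmetric displacement.
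It is orthogonal to $\cV$, so it is a multiple of the tilt of ring $0$.

The gradient is also orthogonal to the velocity of the rotation about
the second coordinate axis, since this rotation preserves $E_s$. At $X$,
this velocity has $u_a=\cos\varphi_a$ on ring $0$, so its inner product
with the tilt is $n_0/2$. At $\xi$, the inner product changes by a
negligible amount, and it remains non-zero. Hence the gradient vanishes.
\end{proof}

\subsection{Counting the equilibria}

We claim that $\bm n$ can be recovered from the congruence class of
$X_{\bm n}$.

For the configuration $X$, the matrix $\sum_ax_ax_a^T$ has the vertical
axis as an eigenline, with eigenvalue
$\sum_jn_j\cos^2\theta_j\le N/16+L<N/4$. Its other two eigenvalues are
equal, and thus greater than $3N/8$. For $X_{\bm n}$, the eigenline of
the smallest eigenvalue therefore makes a negligible angle with the
vertical axis.

The points coming from ring $j$ lie at distance $\sin\theta_j$ from this
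line, up to a negligible error. Sort all $N$ distances in decreasing
order, and cut the list wherever an entry is more than twice the next
one. By $\bm H(1)$, the pieces have lengths $n_0,\dots,n_K$. This proves
the claim, so that
\[
\cN_s(N)\ge\lfloor\sqrt L\rfloor^K\ge N^{c\log N}.
\]
Theorem~\ref{theo:main} is proved.

\subsection{Central configurations}

Take $s=1$. Up to translation and scaling, the planar central
configurations of $N$ unit masses are the critical points of
\[
\sum_{a<b}\frac1{|x_a-x_b|}+\frac12\sum_a|x_a|^2,\qquad x_a\in\R^2 .
\]
Two such critical points are similar only if they differ by an
orthogonal transformation. We use the same admissible vectors, and
concentric regular polygons of phase $0$. Their radii $r_j$ replace both
$\theta_j$ and $\sin\theta_j$.

Proposition~\ref{prop:potential} holds with the same proof, with
$t=-\log r$ and $w(t)=e^{t/2}$. In the proof of
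Lemma~\ref{lem:blocks}, the two terms with a factor $\rho^2$ are absent
and $\gamma$ is replaced by $1$. The Hessian of polygon $j$ alone is
thus $S_jM_{n_j,1}$, with $S_j=\Lambda(n_j)r_j^{-3}$.

The quadratic term now confines all the polygons, including the first
one. Accordingly, for $0\le j\le K$ we put
\[
h_j=\frac{n_j}{2r_j^3},\qquad
\kappa_j=1+\sum_{i<j}h_i,\qquad
F_j=S_jr_j-r_j-\sum_{i\ne j}\partial_r\bar P_i(r_j),
\]
and we let every $y_j=S_j/\kappa_j$ range over
$[1-\epsilon,1+\epsilon]$.

As in Lemma~\ref{lem:scales}, we get $r_j\le C\beta r_{j-1}$ and
$N^{-C}\le r_j\le N^C$. Lemma~\ref{lem:field} holds for all $j\ge0$,
once the potential $|x|^2/2$ is included in the sums over $i<j$. Hence
$F_j/(\kappa_jr_j)=y_j-1+O(\beta)$, and the $F_j$ have a common zero.
Section~\ref{sec:H3} applies to
$\cV_{n_0}\oplus\dots\oplus\cV_{n_K}$, using only part (b) of
Proposition~\ref{prop:ring}.

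Lemma~\ref{lem:newton} then gives, at negligible distance, a critical
point among symmetric configurations. By reflection invariance, it is a
central configuration. The distances of its points to the origin
determine $\bm n$, as above. This completes the proof of
Theorem~\ref{theo:cc}.

\end{document}
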